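\documentclass[fleqn,centertags]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\G{{\mathrm G}}
\def\Gt{\widetilde{\mathrm G}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cW{{\mathcal W}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}

\begin{document}
\title[Counting maximal arithmetic subgroups by traces]
{Counting maximal arithmetic subgroups\\ without the volume formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Belolipetsky's bounds for the number of maximal arithmetic subgroups of
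bounded covolume in a semi-simple Lie group. The upper bounds come from the pigeonhole principle
and the traces of a bounded number of short elements.
\end{abstract}

\maketitle

\section{Introduction}

A semi-simple Lie group without compact factors has only finitely many conjugacy classes of
irreducible arithmetic subgroups of bounded covolume. Borel and Prasad~\cite{BP} derived a very
general theorem of this kind from Prasad's volume formula~\cite{P}, and Belolipetsky~\cite{B}
refined their method to count the maximal subgroups. Groups of type $\mathrm A_1$ were treated later
in~\cite{BGLS}, by the same strategy and with Borel's volume formula. We know of no other proof of
these estimates. The purpose of this paper is to give one which needs no volume formula.
\medskip

Let $H$ be a connected Lie group which is a finite product of non-compact groups of points of
absolutely almost simple groups over $\R$ or $\C$. Type $\mathrm A_1$ is allowed. Fix a Haar measure
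$\mu$ on $H$. Consider the conjugacy classes of maximal irreducible arithmetic subgroups of $H$ of
covolume less than $x$. We write $m^u_H(x)$ for the number of cocompact classes and $m^{nu}_H(x)$ for
the number of the others. Such subgroups exist only if $H$ is \emph{isotypic}, that is, if its
factors have a common absolute type. In that case there are cocompact ones~\cite{BH}. Let $n$ be the
dimension of the simple algebraic group of this type.

\begin{theorem}
{\bf A.} If $H$ is isotypic, then for all sufficiently large $x$
$$
x^{1/n}\le m^u_H(x)\le x^{\beta(x)},\qquad \beta(x)=\exp\big(3\sqrt{\log\log x}\,\big).
$$

\noindent{\bf B.} If $H$ has an irreducible arithmetic subgroup which is not cocompact, then there is
an effectively computable constant $B'=B'(H)$ such that for all sufficiently large $x$
$$
x^{1/n}\le m^{nu}_H(x)\le x^{B'}.
$$
\end{theorem}

Since $\beta(x)\le e^{9/(4\epsilon)}(\log x)^\epsilon$ for every $\epsilon>0$, this gives
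\cite[Theorem~1]{B} with $A=A'=1/n$, $B=1$ and $C(\epsilon)=e^{9/(4\epsilon)}$.
\medskip

Here is the plan of the proof. Let $\Gamma$ have covolume less than $x$, and let $k$ be its field of
definition. The pigeonhole principle along unipotent flows produces many elements of $\Gamma$ of
size polynomial in $x$, some of them in general position (Section~4). Everything else is read off
from their traces (Section~5). One norm computation gives $[k:\Q]=O(\log x)$. The traces are so
numerous that their products of bounded length span $k$ over $\Q$, and this limits the number of
fields. Once $k$ is fixed, a bounded number of traces determine the algebraic group. A maximal
$\Gamma$ is then determined by the order it spans, which lies between a known lattice and its dual.

The only result on general lattices needed for this is the Kazhdan--Margulis theorem. The upper
bounds use no Bruhat--Tits theory, Galois cohomology, Hasse principle, Tamagawa numbers, class
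numbers or analytic discriminant bounds, and they involve no distinction between types. The count of
number fields is proved here as well. For the lower bounds (Section~6) we alter a lattice at one
place, as in \cite{B}. An index estimate and a fixed point argument replace the volume formula and
Rohlfs' maximality criterion.
\medskip

Several of the ideas have appeared before. Short lattice elements serve as a substitute for Prasad's
formula, for orthogonal groups over $\Q$, in \cite[Sect.~6]{ERW}. Our way of finding them is a
quantitative form of the recurrence proof of Borel's density theorem~\cite{D}. The degree bound
follows Chen, Hurtado and Lee~\cite{CHL}, who combined Thom's almost laws~\cite{Th} with the product
formula; see \cite{FH} for a related degree bound for reflection groups. Closest to our argument is
the work of Belolipetsky and Hurtado~\cite{BHu}, where the degree and the discriminant of $k$ are
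bounded, in type $\mathrm A_1$, by the size of one generic element. With one element the bound for
the logarithm of the discriminant loses a factor $[k:\Q]$, which is too much for Theorem~1. The use
of many elements in \ref{s:basis} avoids this loss. Finally, Proposition~\ref{s:fields} is a
shortened version of the argument of Ellenberg and Venkatesh (\cite{EV}, \cite[Appendix]{B}).

\section{Preliminaries on lattices}

\subsection{}
The center of $H$ is finite and lies in every maximal lattice. Dividing by it, we may and shall
assume that $H$ is adjoint. We also assume that $H$ is isotypic, and put $s=\dim_\R(H)/n$. Fix a norm
on the Lie algebra of $H$. For $h\in H$ let $\|h\|$ be the larger of the operator norms of $\Ad h$
and $\Ad h^{-1}$.

Logarithms are natural. The positive constants $c_1,c_2,\dots$ are effectively computable from $n$
and $s$, and $x$ is always large in terms of $H$ and $\mu$.

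\subsection{}\label{s:KM}
The theorem of Kazhdan and Margulis (\cite{KM}, \cite[Chapter~XI]{R}) says that $H$ has a
neighborhood of $1$ which meets a suitable conjugate of any discrete subgroup only in $1$. In
particular, covolumes are bounded away from zero, and so every lattice lies in a maximal one. A
discrete group containing a lattice contains it with finite index. Hence a maximal arithmetic
subgroup is maximal among all discrete subgroups.

\subsection{}\label{s:arith}
We recall the description of irreducible arithmetic subgroups \cite[Chapter~IX.1]{M}. Take a number
field $k$ of degree $d$, a connected absolutely simple adjoint $k$-group $\G$, and a continuous
epimorphism $\phi:\G(k\otimes_\Q\R)^\circ\to H$ with compact kernel. The kernel is the product of the
compact factors. We regard $\G$ as a group of linear transformations of its Lie algebra $\fg$, and
we identify
$$
\G(k)^+=\G(k)\cap\G(k\otimes_\Q\R)^\circ
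$$
with its image in $H$. The groups to be counted are the subgroups $\Gamma\subset H$ which, for some
such data, are commensurable with the stabilizer $\Gamma_0$ in $\G(k)^+$ of an $\cO_k$-lattice in
$\fg$.

Every $h\in H$ which commensurates $\Gamma_0$ lies in $\G(k)^+$ (cf.~\cite{Bo}). Indeed, conjugation
by any component of $h$ carries a finite index subgroup of $\Gamma_0$ into $\G(k)$. That subgroup is
Zariski dense by Borel's density theorem, so the conjugation is defined over $k$ and is the same for
all the components. As $\G$ is adjoint, the assertion follows. In particular
$\Gamma\subset\G(k)^+$. Each $\gamma\in\Gamma$ has a positive power in $\Gamma_0$, so its eigenvalues
are algebraic integers and $\tr\gamma\in\cO_k$.

Let $S$ be the set of embeddings $\sigma:k\to\C$ at which $\G$ is non-compact. It has $s$ elements.
An embedding $\sigma\notin S$ is real and carries $\G(k)$ into a conjugate of the orthogonal group
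$\mathrm O(n)$. Thus for $\gamma\in\Gamma$
\begin{equation}\label{e:trace}
|\sigma(\tr\gamma)|\le n\|\gamma\|\quad(\sigma\in S),\qquad
|\sigma(\tr\gamma)|\le n\quad(\sigma\notin S).
\end{equation}
If $\Gamma$ is not cocompact, then $\G$ is $k$-isotropic by Godement's criterion. It is then
non-compact at every embedding, and $d=s$.

\subsection{}\label{s:recover}
The following observation will be used twice. Let $E$ be an algebra over a field, and let $\varphi$
be a linear form on $E$ for which the pairing $\varphi(ab)$ is non-degenerate. Let $(a_i)$ be a
finite family which contains $1$ and spans $E$. Then \emph{the numbers $\varphi(a_ia_ja_l)$ determine
$E$, together with the family $(a_i)$, up to isomorphism.} Indeed, a relation $\sum z_ta_t=0$ or
$\sum z_ta_t=a_ia_j$ can be tested by pairing it with every $a_l$.

\section{Number theoretic lemmas}

\subsection{}\label{s:box}
Let $k$ be a number field of degree $d$. Given real numbers $b_\sigma=b_{\bar\sigma}\ge1$, indexed by
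the embeddings $\sigma:k\to\C$, the \emph{box} with sides $b_\sigma$ is
$$
\cB=\{a\in\cO_k:\ |\sigma(a)|\le b_\sigma\text{ for all }\sigma\}.
$$
Its \emph{radius} is $\rho=(\prod_\sigma b_\sigma)^{1/d}$.

\begin{lemma}
\begin{itemize}
\item[$(i)$] Every $\Q$-subspace $V$ of $k$ satisfies $\#(\cB\cap V)\le(3\rho)^{\dim V}$.
\item[$(ii)$] There is a non-zero linear form $\varphi:k\to\Q$ whose values on $\cB$ are integers of
absolute value at most $d\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Give $V\otimes\R$ the norm $\max_\sigma|\sigma(a)|/b_\sigma$. A non-zero $a\in\cO_k$ has
$\prod_\sigma|\sigma(a)|\ge1$, so its length is at least $1/\rho$. The open balls of radius
$1/(2\rho)$ about the points of $\cB\cap V$ are therefore disjoint, and they lie in a ball of radius
$1+1/(2\rho)$. Comparing volumes, we find at most $(2\rho+1)^{\dim V}$ points.

$(ii)$ Let $D_k$ be the absolute value of the discriminant. The inverse different has norm $1/D_k$,
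and $\prod_\sigma(\rho/b_\sigma)=1\ge D_k^{1/2}/D_k$. By Minkowski's convex body theorem the inverse
different contains some $\xi\ne0$ with $|\sigma(\xi)|\le\rho/b_\sigma$ for all $\sigma$. Take
$\varphi(a)=\mathrm{Tr}_{k/\Q}(\xi a)$.
\end{proof}

\subsection{}\label{s:growth}
For a $\Q$-subspace $W$ of $k$ let $W^j$ be the span of all products of $j$ elements of $W$. The next
lemma is a case of the linear Kneser theorem of \cite{HLX} (cf.\ \cite[Cor.~2.5]{Le}). We prove it by
adapting Freiman's argument for subsets of a group with doubling constant less than $3/2$.

\begin{lemma}
If $W$ contains $1$ and generates the field $k$, then $W^2=k$ or $\dim W^2\ge\frac32\dim W$.
\end{lemma}

\begin{proof}
Let $w=\dim W$ and suppose that $\dim W^2<3w/2$. Put $K=\{a/b: a,b\in W,\ b\ne0\}$. For a non-zero
$z=a/b\in K$ we have
$$
\dim(zW\cap W)=\dim(aW\cap bW)\ge 2w-\dim W^2>w/2.
$$
So any non-zero $z,z'\in K$ satisfy $zW\cap z'W\ne0$, which means that $z/z'\in K$. Since also
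$-1\in K$ and $1+K\subset K$, the set $K$ is a field. It contains $W$, hence $K=k$.

View $(a,b)\mapsto a/b$ as a rational map between affine spaces over $\Q$ of dimensions $2w$ and $d$.
It attains every rational point, so it is dominant. It is constant on lines through the origin, so
$2w>d$. If a non-zero linear form $\varphi$ vanished on $W^2$, then $W$ would be totally isotropic for
the non-degenerate pairing $\varphi(ab)$, and we would have $2w\le d$. Therefore $W^2=k$.
\end{proof}

\subsection{}\label{s:fields}
For $\rho\ge1$ let $N(d,\rho)$ be the number of isomorphism classes of number fields of degree $d$
which are spanned over $\Q$ by a box of radius at most $\rho$.

\begin{prop}
For every integer $j\ge1$,
$$
N(d,\rho)\le\exp\big(20\,j\,6^j\,d^{1+1/j}\log(2d\rho)\big).
$$
\end{prop}

\begin{proof}
Let $k$ be such a field, and let $\omega_1,\dots,\omega_d$ be a basis taken from the box, whose sides
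we call $b_\sigma$. Put $l=\lceil d^{1/j}\rceil$. For $y\in k^j$ consider the monomials
$y_1^{\alpha_1}\cdots y_j^{\alpha_j}$ with $0\le\alpha_i<l$. They span $k$ for at least one $y$, namely
$y_i=\theta^{l^{i-1}}$ with $\theta$ a primitive element. So if we write $y_i=\sum_tz_{it}\omega_t$,
the determinant of some $d$ of these monomials is a non-zero polynomial in the $z_{it}$. Its degree in
each variable is less than $dl$, so it is non-zero at an integer point with $0\le z_{it}<dl$. Fix the
corresponding $y$. Then the monomials span $k$, and $|\sigma(y_i)|\le d^3b_\sigma$.

The $(3l)^j$ monomials with $0\le\alpha_i<3l$ lie in a box of radius at most $\rho'=(d^3\rho)^{3lj}$.
Let $\varphi$ be the form which Lemma~\ref{s:box}$(ii)$ attaches to this box. By \ref{s:recover}, the
values of $\varphi$ on these monomials determine $k$. Each value is one of at most
$2d\rho'+1\le(2d\rho)^{10lj}$ integers. Hence $N(d,\rho)\le(2d\rho)^{10lj(3l)^j}$, and it remains to use
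$l\le2d^{1/j}$.
\end{proof}

\section{Short elements of a lattice}

\subsection{}\label{s:law}
We begin with a weak form of Thom's almost laws~\cite{Th}.

\begin{lemma}
There are non-trivial elements $w_1,\dots,w_\nu$ of the free group on two letters, effectively
computable from $n$, such that
$$
0\le\prod_{j=1}^\nu\big(n-\tr w_j(a,b)\big)\le\frac12\qquad\text{for all }a,b\in\mathrm O(n).
$$
\end{lemma}

\begin{proof}
Put $\nu=9^{n^2}$, choose $t$ with $2^t\ge2(2n)^\nu$, and let $w_j=[a^j,[a^j,\dots,[a^j,b]\dots]]$,
with $t$ commutators. In the free group the centralizer of $a^j$ is $\langle a\rangle$, which contains
neither $b$ nor a non-trivial commutator. So $w_j\ne1$.

Let now $a,b\in\mathrm O(n)$, and let $|\cdot|$ be the operator norm. By comparison of volumes, two
of the matrices $1,a,\dots,a^\nu$ are within $1/4$ of each other. Thus $|a^j-1|\le1/4$ for some
$1\le j\le\nu$. Orthogonal matrices satisfy $|[g,h]-1|=|gh-hg|\le2|g-1|\,|h-1|$, so for this $j$ we
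get $|w_j(a,b)-1|\le2^{1-t}$. The $j$-th factor of the product is then at most $2n\cdot2^{-t}$, and all
the factors lie in $[0,2n]$.
\end{proof}

\subsection{}\label{s:nilp}
Fix one simple factor $H_1$ of $H$. Its Lie algebra $\fh$ is absolutely simple, of dimension $n$, over
$F=\R$ or $\C$.

\begin{lemma}
There are integers $1\le p<n$ and $4\le m\le2n^2+4$, and elements $e_1,\dots,e_m\in\fh$ with
$(\ad e_i)^{p+1}=0$, such that the operators $N_i=(\ad e_i)^p/p!$ are non-zero and
\begin{itemize}
\item[$(i)$] every product of $N_1,\dots,N_4$ in which adjacent indices differ is non-zero;
\item[$(ii)$] the non-empty products of at most $2n^2$ of the $N_i$ span $\End_F\fh$ over $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
As $H_1$ is non-compact, $\fh$ contains a copy of $\mathfrak{sl}_2(\R)$. Let $\mathrm{Sym}^p(\R^2)$ be
the largest irreducible summand of $\fh$ under this subalgebra. Choose non-zero nilpotent
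$e_1,\dots,e_4\in\mathfrak{sl}_2(\R)$ with distinct kernels $\R v_i\subset\R^2$. If $v\notin\R v_i$,
then $N_i$ sends $v^p$ to $(e_iv)^p$, a non-zero multiple of $v_i^p$. This proves $(i)$.

The operator attached to $z\Ad(h)e_1$, where $z\in F$ and $h\in H_1$, is $z^p\Ad(h)N_1\Ad(h)^{-1}$.
The real span of these operators is an $F$-subspace of $\End_F\fh$. Choose $e_5,\dots,e_m$ so that
$N_5,\dots,N_m$ is a real basis of it. Their non-empty products span an $F$-algebra $B\ne0$
normalized by $H_1$. The span of the products of length at most $j$ grows with $j$ until it equals
$B$, so for $(ii)$ it is enough to show that $B=\End_F\fh$.

Extending scalars, we may assume that $F=\C$. The connected adjoint group normalizes $B$ and is
irreducible on $\fh$. If $J$ is the radical of $B$, then $J\fh$ is a proper invariant subspace, so
$J=0$. The central idempotents of $B$ are finite in number, hence invariant, hence scalar. So $B$ is
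simple and contains $1$, that is, $\fh=V\otimes W$ and $B=\End V\otimes1$. Here $\dim V>1$, because
$N_1$ is nilpotent. Derivations of $B$ are inner, so $\ad X=\tau(X)\otimes1+1\otimes\tau'(X)$ for
representations $\tau,\tau'$ of $\fh$, necessarily irreducible. Let $X_i,X^i$ be dual bases for the
Killing form. The operator $\sum\tau(X_i)\otimes\tau'(X^i)$ commutes with $\ad\fh$ and has trace zero,
so it vanishes. Since $\tau$ is faithful, $\tau'=0$. Thus $\dim W=1$, as required.
\end{proof}

\subsection{}\label{s:short}
The following proposition contains all the information that we draw from the covolume.

\begin{prop}
Let $\Gamma\subset\G(k)^+$ be as in \ref{s:arith}, of covolume less than $x$. After conjugating
$\Gamma$ and $\phi$ by an element of $H$, at least $x$ elements $\gamma\in\Gamma$ satisfy
$\|\gamma\|\le x^{2n}$. Among them are $\gamma_1,\dots,\gamma_m$ with the following properties, where
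$\cW$ is the family of all products of at most $2n^2$ of the $\gamma_i$, including $1$:
\begin{itemize}
\item[$(i)$] $w_j(\gamma_1\gamma_2,\gamma_3\gamma_4)\ne1$ for $j=1,\dots,\nu$;
\item[$(ii)$] $\cW$ spans $\End_k\fg$ over $k$;
\item[$(iii)$] $k=\Q(\tr w)$ for some $w\in\cW$;
\item[$(iv)$] the group generated by the $\gamma_i$ is Zariski dense in $\G$.
\end{itemize}
\end{prop}

\begin{proof}
Let $U$ be a small compact neighborhood of $1$ in $H$, and let $T$ be a large number. Both will depend
only on $H$. By \ref{s:KM} we may assume that $\Gamma\cap UU^{-1}=\{1\}$.

Fix $i$, and let $J=\lceil x(x+1)/\mu(U)\rceil$. As $T$ is large, the sets $U\exp(jTe_i)$ with
$0\le j<J$ are disjoint. Their union has measure at least $x(x+1)$, so it contains at least $x+1$
points of a single coset $\Gamma g$. No two of these points lie in the same set $U\exp(jTe_i)$.
Dividing on the right by one of them, we obtain at least $x$ elements of $\Gamma$ of the form
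$$
u\exp(te_i)u'^{-1},\qquad u,u'\in U,\quad T\le|t|\le JT.
$$
Their norms are $O(x^{2p})$, hence at most $x^{2n}$. Let $\gamma_i$ be any one of them.

Write $o(1)$ for a term which tends to $0$, uniformly in $\Gamma$ and $x$, as $U$ shrinks and $T$
grows. Then $\gamma_i^{\pm1}$ acts on $\fh$ as $(\pm t)^p(N_i+o(1))$, and on the other simple factors
of the Lie algebra as $1+o(1)$. So a non-empty word $w=\gamma_{i_1}^{\pm1}\cdots\gamma_{i_j}^{\pm1}$
of bounded length also acts on the other factors as $1+o(1)$, while
\begin{equation}\label{e:word}
\Ad(w)|_\fh=\lambda\,\big(N_{i_1}\cdots N_{i_j}+o(1)\big),\qquad\lambda\in\R,\quad|\lambda|\ge T.
\end{equation}
We apply this to a finite list of words which depends only on $H$, and choose $U$ and $T$ accordingly.

$(i)$ In a non-empty reduced word in $\gamma_1\gamma_2$ and $\gamma_3\gamma_4$, adjacent letters
$\gamma_i^{\pm1}$ have different indices. By Lemma~\ref{s:nilp}$(i)$, the operator (\ref{e:word}) then
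has large norm, so it is not the identity.

$(ii)$ Spanning is an open condition. So by Lemma~\ref{s:nilp}$(ii)$ and (\ref{e:word}), $\cW$ spans
$\End_F\fh$. But $\fh=\fg\otimes_{\sigma_1}F$ for some $\sigma_1\in S$, and $(ii)$ follows.

$(iii)$ One of the products in Lemma~\ref{s:nilp}$(ii)$ has a trace which is non-zero, and non-real if
$F=\C$. Let $w\in\cW$ be the corresponding word and let $\theta=\tr w$. By (\ref{e:word}),
$|\sigma_1(\theta)|>2n$, and $\sigma_1(\theta)$ is non-real if $F=\C$. For every embedding
$\sigma\ne\sigma_1,\bar\sigma_1$ we have $|\sigma(\theta)|\le2n$. So no other embedding of $k$ agrees
with $\sigma_1$ on $\Q(\theta)$, and $k=\Q(\theta)$.

$(iv)$ The element $w$ just found has infinite order, because $|\sigma_1(\tr w)|>n$. The Lie algebra
of the Zariski closure is therefore non-zero. By $(ii)$ it is invariant under $\End_k\fg$, so it
equals $\fg$.
\end{proof}

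\section{Proof of Theorem 1. The upper bounds}

Let $\Gamma$ be a maximal irreducible arithmetic subgroup of covolume less than $x$. We conjugate it
as in Proposition~\ref{s:short} and keep the notation introduced there.

\subsection{Bounding the degree}\label{s:degree}
We claim that
\begin{equation}\label{e:degree}
d\le c_1\log x.
\end{equation}
We may assume that $d>s$, so that $\Gamma$ embeds in $\mathrm O(n)$ through some $\sigma\notin S$. The
only orthogonal matrix of trace $n$ is the identity. So by Proposition~\ref{s:short}$(i)$ the
algebraic integer
$$
\alpha=\prod_{j=1}^\nu\big(n-\tr w_j(\gamma_1\gamma_2,\gamma_3\gamma_4)\big)
$$
is not zero. Let $\ell$ be the greatest length of a word $w_j$. We estimate $\sigma(\alpha)$ by
Lemma~\ref{s:law} for $\sigma\notin S$, and by (\ref{e:trace}) for $\sigma\in S$. This gives
$$
1\le|\mathrm N_{k/\Q}(\alpha)|\le2^{s-d}\,(2nx^{4n\ell})^{\nu s},
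$$
and (\ref{e:degree}) follows.

Let $\cB\subset\cO_k$ be the box with sides $nx^{12n^3}$ for $\sigma\in S$ and $n$ for
$\sigma\notin S$. By (\ref{e:trace}), it contains the trace of every product of at most $6n^2$
elements of $\Gamma$ of norm at most $x^{2n}$. By (\ref{e:degree}), its radius $\rho$ satisfies
\begin{equation}\label{e:radius}
(3\rho)^d=(3n)^dx^{12n^3s}\le x^{c_2}.
\end{equation}

\subsection{Counting fields of definition}\label{s:basis}
Let $X\subset\cB$ consist of $1$ and the numbers $\tr(\gamma w)$, where $w\in\cW$ and
$\gamma\in\Gamma$, $\|\gamma\|\le x^{2n}$. Let $V$ be the $\Q$-span of $X$. Choose a basis
$a_1,\dots,a_{n^2}$ of $\End_k\fg$ from $\cW$. An element $\gamma$ is determined by the traces
$\tr(\gamma a_i)$, so $(\#X)^{n^2}\ge x$. Lemma~\ref{s:box}$(i)$ and (\ref{e:radius}) now give
$$
x^{1/n^2}\le\#X\le(3\rho)^{\dim V}\le x^{c_2\dim V/d}.
$$
Hence $\dim V\ge d/(c_2n^2)$. Moreover, $V$ generates $k$ by Proposition~\ref{s:short}$(iii)$.

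Let $t$ be the least positive integer with $(3/2)^t>c_2n^2$. Applying Lemma~\ref{s:growth} to
$V,V^2,V^4,\dots$, we find that $V^{2^t}=k$. The products of $2^t$ elements of $X$ lie in a box of
radius $\rho^{2^t}$. Therefore \emph{$k$ is spanned by a box of radius at most $x^{c_3/d}$.}

Put $\lambda=\sqrt{\log\log x}$ and apply Proposition~\ref{s:fields} with $j=\lceil\lambda\rceil$. For
$d\le c_1\log x$ we have
$$
6^j=O(e^{1.8\lambda}),\qquad d^{1/j}=O(e^\lambda),\qquad d\log(2dx^{c_3/d})=O(\lambda^2\log x).
$$
Summing over $d$, we see that the number of possible fields $k$ is at most
\begin{equation}\label{e:fields}
\exp\big(c_4\lambda^3e^{2.8\lambda}\log x\big)\le x^{\beta(x)/2}.
\end{equation}

If $\Gamma$ is not cocompact, then $d=s$. In this case Proposition~\ref{s:fields} with $j=1$ leaves at
most $x^{c_5}$ fields.

\subsection{Counting algebraic groups}\label{s:groups}
Fix $k$. The box $\cB$ depends only on $S$, for which there are at most $2^d\le x^{c_2}$ choices. By
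Lemma~\ref{s:box}$(i)$ and (\ref{e:radius}), $\cB$ has at most $x^{c_2}$ points. The traces
$\tr(ww'w'')$ with $w,w',w''\in\cW$ lie in $\cB$, and their number is bounded in terms of $n$. So there
are at most $x^{c_6}$ possibilities for the list of these traces.

By \ref{s:recover}, the list determines the $k$-algebra $E=\End_k\fg$ together with its elements
$\gamma_1,\dots,\gamma_m$, up to isomorphism. By Proposition~\ref{s:short}$(iv)$ it also determines
$\G\subset E^\times$, as the Zariski closure of the group which they generate.

\subsection{Counting orders}\label{s:orders}
Fix $E$, $\G$, the $\gamma_i$ and the basis $a_1,\dots,a_{n^2}\in\cW$. Let $\Lambda_0$ be the
$\cO_k$-span of this basis, and let $\Lambda_0^*$ be the dual $\cO_k$-lattice for the pairing
$\tr(ab)$. The $\cO_k$-span $\Lambda$ of $\Gamma$ is a ring on which the trace is integral. Hence
$$
\Lambda_0\subset\Lambda\subset\Lambda_0^*.
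$$
Since $\tr(a_ia_j)\in\cB$, we have
$$
[\Lambda_0^*:\Lambda_0]=\big|\mathrm N_{k/\Q}\det\big(\tr(a_ia_j)\big)\big|
\le\big((n^2)!\,\rho^{n^2}\big)^d\le x^{c_7}.
$$
As an $\cO_k$-module, $\Lambda$ is a direct sum of $n^2$ fractional ideals, so it has a set of $2n^2$
generators. Their images in $\Lambda_0^*/\Lambda_0$ determine $\Lambda$. This leaves at most
$x^{2n^2c_7}$ possibilities for $\Lambda$.

The ring $\Lambda$ is discrete in $E\otimes_\Q\R$ and $\phi$ has compact kernel, so
$\G(k)^+\cap\Lambda^\times$ is a discrete subgroup of $H$. It contains $\Gamma$, which is maximal.
Therefore
$$
\Gamma=\G(k)^+\cap\Lambda^\times.
$$

\subsection{Conclusion}
Two choices of $\phi$ for the same $\G$ differ by an automorphism of $H$, and the group of outer
automorphisms of $H$ is finite. So by \ref{s:groups} and \ref{s:orders}, each field $k$ accounts for at
most $x^{c_8}$ conjugacy classes. Together with \ref{s:basis} this gives
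$$
m^u_H(x)\le x^{\beta(x)/2+c_8}\le x^{\beta(x)},\qquad m^{nu}_H(x)\le x^{c_5+c_8}.
$$

\section{Proof of Theorem 1. The lower bounds}

Fix any $k$, $\G$, $\phi$ as in \ref{s:arith}. We shall find $x^{1/n}$ pairwise non-conjugate maximal
lattices of covolume less than $x$ in the corresponding commensurability class. Cocompactness is a
property of the class, so this proves both lower bounds. In this section the implied constants may
depend on the fixed data.

\subsection{}\label{s:buildings}
Let $\pi:\Gt\to\G$ be the simply connected cover. For a finite place $v$, let $q_v$ be the order of the
residue field and let $X_v$ be the building of $\G$ over $k_v$. We use the following standard
facts~\cite[Sections~2, 3]{T}.
\begin{itemize}
\item[(a)] The stabilizers in $\G(k_v)$ of points and of chambers are compact and open. Every compact
subgroup fixes a point.
\item[(b)] The group $\Gt(k_v)$ is transitive on chambers. The stabilizer of a vertex in $\Gt(k_v)$ is
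transitive on the chambers containing this vertex, and it fixes no other point.
\item[(c)] Let $U_v\subset\G(k_v)$ be the stabilizer of the completion of a fixed $\cO_k$-lattice in
$\fg$. For almost all $v$, it is the stabilizer of a special vertex $o_v$. If moreover $\G$ splits over
$k_v$, then $o_v$ lies in $O(q_v^{n/2})$ chambers, one for each Borel subgroup over the residue field.
\item[(d)] Let $\G$ split over $k_v$. If its type is not $\mathrm A_r$, then every chamber has a
non-special vertex. If its type is $\mathrm A_r$, then the vertices carry labels in $\Z/(r+1)$, and an
element of $\G(k_v)=\mathrm{PGL}_{r+1}(k_v)$ shifts all labels by the valuation of its determinant.
\end{itemize}

\subsection{}\label{s:adeles}
Let $\A_f$ be the ring of finite ad\`eles of $k$, let $U=\prod_vU_v$, and let $N$ be the closure of
$\G(k)^+$ in $\G(\A_f)$. The group $\Gt(k\otimes_\Q\R)$ is connected, so $\pi(\Gt(k))\subset\G(k)^+$. It is
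also non-compact, so $\Gt(k)$ is dense in $\Gt(\A_f)$ by strong approximation
\cite[Theorem~7.12]{PR}. Thus $N$ contains $\pi(\Gt(\A_f))$. The commutator map of $\G$ lifts to $\Gt$,
so $N$ contains all commutators and is normal.

By the finiteness of the class number \cite[Theorem~5.1]{PR}, $NU$ has finite index in $\G(\A_f)$.
Choose a finite set $\Sigma$ of places which contains the exceptions in (c), and outside which some
set of coset representatives has all its components in $U_v$. For $v\in\Sigma$ replace $U_v$ by the
stabilizer of a chamber. By (b), $NU_v$ then contains $\G(k_v)$. For the new $U$ we therefore have
\begin{equation}\label{e:class}
\G(\A_f)=NU.
\end{equation}

\subsection{}
Let $P$ be the set of finite places outside $\Sigma$ at which $\G$ splits. For $v\in P$ choose a chamber
$C_v$ containing $o_v$. Let $z_v$ be the barycenter of $C_v$ in type $\mathrm A_r$, and a non-special
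vertex of $C_v$ in the other types. Put
$$
\Gamma_v=\{g\in\G(k)^+:\ gz_v=z_v,\ \ g\in U_w\text{ for all finite }w\ne v\},
$$
and let $M_v$ be a maximal lattice containing $\Gamma_v$. By (c), $\Gamma_v$ contains a subgroup of
index $O(q_v^{n/2})$ in the fixed lattice $\G(k)^+\cap U$. So $M_v$ has covolume $O(q_v^{n/2})$.

By \ref{s:arith}, $M_v\subset\G(k)^+$. As $[M_v:\Gamma_v]$ is finite, (a) shows that $M_v$ has a fixed
point in every $X_w$.

\begin{lemma}
The group $M_v$ fixes $o_w$ for every $w\in P\setminus\{v\}$, but it fixes no special vertex of $X_v$.
\end{lemma}

\begin{proof}
By strong approximation, the closure of $\Gamma_v$ in $\G(k_w)$ contains the image of the stabilizer of
$o_w$ in $\Gt(k_w)$. By (b), the fixed point of $M_v$ in $X_w$ can only be $o_w$. Outside type
$\mathrm A_r$ the same argument shows that the only fixed point in $X_v$ is $z_v$, which is not special.

In type $\mathrm A_r$ we construct an element of $\Gamma_v$ which fixes no vertex, an analogue of an
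Atkin--Lehner involution. By (b) and (d), some $h\in\G(k_v)\subset\G(\A_f)$ preserves $C_v$ and shifts
the labels by $1$. Let $U'$ be the stabilizer of $C_v$ in $U$. By (b), $U\subset NU'$. As $U'$ is open,
(\ref{e:class}) gives $\G(\A_f)=NU'=\G(k)^+U'$. So there is $u\in U'$ with $hu\in\G(k)^+$. This element
preserves $C_v$ and lies in $U_w$ for $w\ne v$, hence it belongs to $\Gamma_v$. Since $u$ fixes $o_v$,
the element $hu$ shifts the labels by $1$.
\end{proof}

\subsection{}
Suppose that $hM_vh^{-1}=M_w$, where $h\in H$ and $v,w\in P$ are distinct. Then $h$ commensurates
$\Gamma_0$, so $h\in\G(k)^+$ by \ref{s:arith}. As $M_w$ fixes $o_v$, the group $M_v$ fixes the special
vertex $h^{-1}o_v$ of $X_v$, contrary to the lemma. So the lattices $M_v$ are pairwise non-conjugate.

The group $\G$ splits over a finite extension of $k$. By Chebotarev's theorem, $P$ therefore contains
$\gg y/\log y$ places with $q_v\le y$. Taking for $y$ a small constant multiple of $x^{2/n}$, we obtain
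$\gg x^{2/n}/\log x$ conjugacy classes of maximal lattices of covolume less than $x$. For large $x$
this exceeds $x^{1/n}$, and the proof of Theorem~1 is complete.

\section{Remarks}

\subsection{}
\begin{remark}
Hadamard's inequality, applied to a basis taken from the spanning box of \ref{s:basis}, gives
$D_k\le d^dx^{2c_3}$. Couveignes~\cite{C} showed that for large $d$ there are at most
$d^{O(d\log^3d)}Y^{O(\log^3d)}$ fields of degree $d$ with $D_k\le Y$. If this deeper result is used in
place of Proposition~\ref{s:fields} for large $d$, then $\beta(x)$ can be replaced by
$O((\log\log x)^4)$. The same substitution can be made in~\cite{B}.
\end{remark}

\subsection{}
\begin{remark}
The volume formula yields finer intermediate results than our method. It gives $D_k\le x^{O(1)}$, and
it underlies the index estimates of \cite[Sect.~6]{B}, which we have not considered. It also leads to a
much smaller $B'$, since our constants depend on the long words of Lemma~\ref{s:law}.
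\end{remark}

\end{document}
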